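\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keyprop}{Key Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\tr}{\widetilde{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cond}{cond}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Goldbach's problem with almost twin primes]{A short proof of the power saving in Goldbach's problem with almost twin primes}
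\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimmelt and Ter\"av\"ainen proved that, outside a power-saving exceptional set, every $m\equiv 4\pmod 6$ is a sum of primes $p_1+p_2$ where $p_1+2$ and $p_2+2$ have at most $2$ and $3$ prime factors respectively. They later lowered $3$ to $2$. We give a short proof of both results, with effective constants, from classical tools. The main step multiplies the rough numbers by a weight, found from a contraction mapping, that makes their character sums agree with those of the primes up to a power saving. No singular series, Gauss sum or Kloosterman sum has to be evaluated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and proof methods}

\section{Introduction}

Let $\mathbb{P}_k$ be the set of positive integers with at most $k$ prime factors, counted with multiplicity. Chen~\cite{chen} showed that $p+2\in\mathbb{P}_2$ for infinitely many primes $p$. This paper concerns Goldbach's problem for primes of this kind. Write $E(N,k_1,k_2)$ for the number of $m\le N$ with $m\equiv 4\pmod 6$ that have no representation
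\[
m=p_1+p_2,\qquad p_i\text{ prime},\quad p_i+2\in\mathbb{P}_{k_i}.
\]

\begin{theorem}\label{thm:main}
For some $\delta>0$ we have
\[
E(N,2,3)\le E(N,2,2)\ll N^{1-\delta}.
\]
The exponent and the implied constant are effectively computable.
\end{theorem}

The statement is due to Grimmelt and Ter\"av\"ainen. The bound for $E(N,2,3)$ is the main theorem of~\cite{gt1}. In~\cite{gt2} they obtained the bound for $E(N,2,2)$ by a simpler method, and that paper is the closest to ours. Our contribution is the proof.

Without conditions on $p_i+2$, the power saving is the theorem of Montgomery and Vaughan~\cite{mv}. With such conditions, earlier work saved an arbitrary power of $\log N$, ineffectively: see Tolev~\cite{tolev} for $E(N,5,7)$ and Matom\"aki~\cite{mat} for $E(N,2,7)$. The ternary problem with three Chen primes was settled by Matom\"aki and Shao~\cite{ms}.

We use no result from these six papers on Goldbach's problem. We quote textbook material from~\cite{dav,cribro}, together with Bombieri's log-free zero density estimate~\cite{bom}. An estimate of that type already underlies~\cite{mv}.

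\section{Proof methods and limitations}

\subsection{Reweighting the rough numbers}

This subsection is informal. Chen's minorant takes negative values, so it cannot be applied to both summands at once. As in~\cite{gri,gt1,gt2}, we apply it to one summand, replace it by an essentially nonnegative model, and then treat the other summand. The task is thus to replace the primes by the $P$-rough numbers, where $P$ is a small power of $N$, with a power saving in the Fourier transform.

Zeros of $L$-functions near $\Re s=1$ stand in the way. When tested against characters of small conductor, the primes behave like the function
\[
F_\Lambda(n)=1-\sum_{\chi}\sum_{L(\xi,\chi)=0}\overline{\chi}(n)n^{\xi-1}.
\]
Suppose there is no exceptional zero. Then the density estimate makes the sum of the absolute values of the terms a small constant, but not a negative power of $N$. A normalised indicator $\nu$ of the rough numbers behaves like a function $F_\nu$ of the same shape, with different coefficients.

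Sums of this shape form a Banach algebra, in which $F_\nu$ is close to $1$. We can therefore \emph{divide}. If $w$ is a truncated version of $F_\Lambda/F_\nu$, then $\nu w$ has the same character sums as the primes up to a power saving, while $w(n)=1+O(\eps)$ at every point. The zeros now cost only a factor $1+O(\eps)$ in pointwise inequalities, and Chen's sieve has room for that.

\subsection{Discussion of the Key Propositions}

Key Proposition~\ref{kp1} says that matching character sums suffice to exchange two functions in the presence of sieves. Its ideas are known. The separation into a pre-sieve and a main sieve, and the use of a Bombieri--Vinogradov theorem with the small conductors kept in the main term, follow~\cite{gt1}, which builds on Drappeau~\cite{drap}. The minor arc bound is a version of those of Mikawa~\cite{mik}, Matom\"aki~\cite{mat} and Matom\"aki--Shao~\cite{ms}. We prove it in full, in a form that needs no well-factorable decomposition of the weights.

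Key Proposition~\ref{kp2} carries out the division, and is the new step. Green~\cite{green} approximated $\Lambda$ with a power saving by including a correction for each zero, and dominated these corrections by an iteratively built damping term. A dense model theorem for character sums appears in~\cite{mt}. The nearest result is~\cite[Theorem 1.2]{gt2}, where $\Lambda$ is shown to be Fourier close to the rough numbers plus an \emph{additive} error, bounded by a small multiple of a divisor-like majorant. That route requires correlation estimates for the majorant and the pre-sieves, and separate versions of the final steps for an exceptional zero.

Our error is \emph{multiplicative}, so none of this is needed. The only additive count left is Key Proposition~\ref{kp3}, which follows directly from the fundamental lemma. The dispersion method and the sieve-weighted singular series of~\cite{gt1} do not appear either. As in~\cite{gt2}, we reconcile Chen's switching with an exceptional character by restricting the values of that character. Here this is done by placing each summand in one residue class.

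\subsection{Limitations}

The value of $\delta$ is tiny, and we make no attempt to compute it. A recent preprint~\cite{qrh} asserts a zero-free half-plane for all Dirichlet $L$-functions. That far deeper input would allow $w$ to be constant. We assume neither it nor the absence of exceptional zeros.

\section{Notation}

\subsection{Asymptotic notation and variables}

We fix a sufficiently small absolute constant $\eps>0$ and take $N$ large in terms of $\eps$. Implied constants, and constants called $C$, are effective and \emph{independent of $\eps$}. By $N^{o(1)}$ we mean a quantity bounded by $\exp(C\log N/\log\log N)$; this absorbs divisor functions. We write $n\sim X$ for $X\le n<2X$, and $e(t)=e^{2\pi it}$, and $*$ for additive convolution. The letter $p$ denotes a prime. Put
\[
P=N^{\eps^2},\qquad z=N^{1/8},\qquad y=N^{1/3-3\eps},\qquad D=N^{1/2-3\eps}.
\]
An integer is \emph{rough} if it has no prime factor below $P$, and $\rho$ is the indicator of the rough integers.

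\subsection{$L$-functions}

Characters are primitive unless stated otherwise, and $1$ is the character of conductor $1$. For the following classical facts see~\cite[Chapter 14]{dav} and~\cite[Th\'eor\`eme 14]{bom}. Explicit versions are in~\cite{tz}.

\begin{lemma}[Landau--Page, Bombieri]\label{lem:zeros}
There is an effective $c_0\in(0,1)$ such that the following holds for $X\ge 3$. Consider, with multiplicity, the zeros $\xi$ with $\Re\xi>1/2$ and $|\Im\xi|\le X$ of all $L(s,\chi)$ with $\cond\chi\le X$. At most one has $\Re\xi\ge 1-c_0/\log X$. If it exists, it is a real zero $\tb$ belonging to a quadratic character $\tchi$ of conductor $\tr\gg(1-\tb)^{-1}$. For $\sigma\le1$, the number of the other zeros with $\Re\xi>\sigma$ is $\ll\eta_XX^{C(1-\sigma)}$, where $\eta_X=(1-\tb)\log X$ if $\tb$ exists and $\eta_X=1$ otherwise.
\end{lemma}

We apply this with $X=N^{\eps^3}$ and choose between two levels, a device used for instance in~\cite{rs}.
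\begin{itemize}
\item If $\tb$ exists and $\tr\le N^{\eps^4}$, we are in the \emph{exceptional case}. Put $T=N^{\eps^3}$ and $\eta=\eta_X$. Note that $\tr\gg\log T$ is large.
\item Otherwise put $T=N^{\eps^4}$ and $\eta=1$, redefine $\tr=1$ and $\tchi=0$, and omit all terms involving $\tb$ below.
\end{itemize}
In both cases set
\[
R=T^{1/4},\qquad Q=T^{1/12},\qquad W=6\tr,\qquad G(n)=1-\tchi(n)N^{\tb-1}.
\]
The function $G$ has period $W$. Since $1-e^{-\eta}\ge\eta/2$, we have
\begin{equation}\label{eq:G}
W\le 6T^{\eps},\qquad 1/W\ll\eta\le1,\qquad \eta/2\le G(n)\le2.
\end{equation}

Let $\mathcal{Z}(\chi)$ be the multiset of zeros of $L(s,\chi)$ with $\Re\xi>1/2$ and $|\Im\xi|\le T$. For $x=P/2$ we have $X^C\le x^{1/2}$, so Lemma~\ref{lem:zeros} gives
\begin{equation}\label{eq:zerosum}
\sum_{\cond\chi\le T}\ \sum_{\substack{\xi\in\mathcal{Z}(\chi)\\ \xi\ne\tb}}(P/2)^{\Re\xi-1}
\ll\eta_X\log x\int_{-\infty}^{1-c_0/\log X}x^{(\sigma-1)/2}\,d\sigma
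\ll\eta e^{-c_0/(2\eps)}\ll\eps\eta .
\end{equation}
We use the truncated explicit formula~\cite[Chapters 17 and 19]{dav} in the form
\begin{equation}\label{eq:explicit}
\sum_{x_1<p\le x_2}\chi(p)\log p=\int_{x_1}^{x_2}\Bigl(1_{\chi=1}-\sum_{\xi\in\mathcal{Z}(\chi)}t^{\xi-1}\Bigr)dt+O\bigl(x_1N^{o(1)}/T\bigr),
\end{equation}
for $\cond\chi\le T$ and $P/2\le x_1\le x_2\le 2x_1\le 2N$. Since $x_1\ge T^4$, the error term covers the higher prime powers and the zeros with $\Re\xi\le1/2$.

\subsection{Arithmetic functions}

Several of our functions have the form
\begin{equation}\label{eq:conv}
h(n)=1_{N<n\le2N}\sum_{kp=n}\kappa_k\log p,
\end{equation}
where $0\le\kappa_k\ll1$ is supported on rough $k\le 2N/P$. We put $A(h)=\sum_k\kappa_k/k$. No integer in the support of such a function has a prime factor below $P/2$.

The choice $\kappa_k=1_{k=1}$ gives the weighted primes, which we call $\Lambda_0$. For Chen's switching we let
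\[
\cT=\{(p_1,p_2):\ p_1\ge z,\ p_2\ge y,\ p_1p_2\max(p_1,p_2)\le2N\}
\]
and define $\Lambda_E$ by~\eqref{eq:conv} with
\[
\kappa_k=\frac{\log 2N}{2\log(N/k)}\,\#\{(p_1,p_2)\in\cT:\ p_1p_2=k\}.
\]
Here $p_1,p_2\le N^{1/2}$ and $yz\le k\le(2N)^{2/3}$.

\begin{definition}[Type II functions]
A function is \emph{bilinear beyond $B_0$} if it equals $1_{N<n\le x}\sum_{ab=n}u_av_b$, where $x\le2N$ and the coefficients are bounded by $N^{o(1)}$ and supported on $a,b\ge B_0$. It is \emph{of type II beyond $B_0$} if it is a countable linear combination of such functions, with coefficients of absolute sum at most $N^{o(1)}$.
\end{definition}

For example, $\Lambda_E$ is bilinear beyond $N^{1/3}/2$.

\begin{definition}[Fourier closeness]
For real functions we write $h_1\approx h_2$ if
\[
\sup_{\alpha\in\mathbb{R}}\Bigl|\sum_{N<n\le2N}(h_1-h_2)(n)e(\alpha n)\Bigr|\ll N^{1+o(1)}Q^{-1/6},
\]
and $h_1\gtrsim h_2$ if $h_1\ge h$ on $(N,2N]$ for some $h\approx h_2$.
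\end{definition}

Both relations are transitive and additive. They survive restriction to a residue class, because its indicator is an average of linear phases. They also survive changes of size $N^{o(1)}$ at $O(N/P)$ points.

\subsection{Sieves}

Let $\cP$ be the product of the primes $p<P$ with $p\nmid W$.

\begin{definition}[Pre-sieves and main sieves]\label{def:sieves}
A function $n\mapsto\sum_{d\mid n}\lambda_d$ with real $|\lambda_d|\le2$ is a \emph{pre-sieve} if $\lambda$ is supported on divisors $d\le N^{\eps}$ of $\cP$. It is a \emph{main sieve} if $\lambda$ is supported on squarefree rough integers that can be written as
\[
d=tp_1\cdots p_k,\qquad t\le y,\qquad tp_1\cdots p_{j-1}p_j^2\le D\quad(1\le j\le k).
\]
For a main sieve $\omega$ we put $\cV(\omega)=\sum_d\lambda_d/\varphi(d)$.
\end{definition}

A main sieve has $d\le D$ on its support, and $|\cV(\omega)|\ll\log N$. The fundamental lemma~\cite[Lemma 6.8]{cribro}, in dimension $20$, supplies pre-sieves $\theta^{\pm}(n)=\sum_{d\mid n}\lambda_d^{\pm}$ with $\theta^-(n)\le1_{(n,\cP)=1}\le\theta^+(n)$ and
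\begin{equation}\label{eq:fl}
\sum_d\lambda^{\pm}_d\mathfrak{g}(d)=\bigl(1+O(e^{-1/\eps})\bigr)\prod_{p\mid\cP}(1-\mathfrak{g}(p))
\end{equation}
for every multiplicative $\mathfrak{g}$ with $0\le\mathfrak{g}(p)\le20/(p+20)$. This allows $\mathfrak{g}(p)\le4/p$, as $p\ge5$. We fix these sieves and put $\Delta=\theta^+-\theta^-$. Since $|\lambda_d^\pm|\le1$, this is a nonnegative pre-sieve, and
\begin{equation}\label{eq:sandwich}
\rho(n)\le\theta^+(n)\le\rho(n)+\Delta(n)\qquad\text{if }(n,W)=1.
\end{equation}

\section{Key Propositions}

\begin{definition}[Models]
Let $f\in\{\Lambda_0,\Lambda_E\}$. A function $g\ge0$ is a \emph{model} for $f$ if it is of type II beyond $P/2$, is supported on integers with no prime factor below $P/2$, and satisfies
\begin{equation}\label{eq:match}
\sum_{\cond\chi\le R}\max_x\Bigl|\sum_{n\le x}(f-g)(n)\chi(n)\Bigr|\ll N^{1+o(1)}/R.
\end{equation}
\end{definition}

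The first Key Proposition passes to a model and removes the main sieve in one step.

\begin{keyprop}[Transference]\label{kp1}
Let $g$ be a model for $f\in\{\Lambda_0,\Lambda_E\}$. For every pre-sieve $\theta$, main sieve $\omega$ and $c\in\{2,-2\}$ we have
\[
f(n)\,\theta\omega(n+c)\approx\cV(\omega)\,g(n)\,\theta(n+c).
\]
\end{keyprop}

The second provides models that can be compared with $\rho$ pointwise.

\begin{keyprop}[Rough number models]\label{kp2}
There is a number $K\asymp\eps^2\log N$ such that each $f\in\{\Lambda_0,\Lambda_E\}$ has models $f^{\flat}$ and $f^{\sharp}$ with
\begin{align*}
f^{\flat}(n)&\le(1+C\eps)A(f)KG(n)\rho(n)&&\text{for all }n,\\
f^{\sharp}(n)&\ge(1-C\eps)A(f)KG(n)\rho(n)&&\text{for squarefree composite }n\in(N,2N].
\end{align*}
\end{keyprop}

The third solves the additive problem for rough numbers. Given a class $a$ modulo $W$, let $\cC_a$, $M_a$ and $\cR_a$ be the restrictions to $\{N<n\le2N:\ n\equiv a\ (W)\}$ of
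\begin{align*}
\cC(n)&=\Lambda_0(n)\rho(n+2)1_{\mathbb{P}_2}(n+2),\\
M(n)&=\rho(n)\rho(n+2),\\
\cR(n)&=\Delta(n)\rho(n+2)+\rho(n)\Delta(n+2).
\end{align*}
Call $a$ \emph{good} if $(a(a+2),W)=1$ and $\tchi(a)\le\tchi(a+2)$. In that case $G(a+2)\le G(a)$.

\begin{keyprop}[Sums of rough twins]\label{kp3}
Let $a_1,a_2$ be good, and let $5N/2<m\le3N$ with $m\equiv a_1+a_2\pmod W$. There is a number $Z\gg N/(W\log^4N)$ such that
\[
M_{a_1}*M_{a_2}(m)\gg Z,\qquad \cR_{a_1}*M_{a_2}(m)+M_{a_1}*\cR_{a_2}(m)\ll e^{-1/\eps}Z.
\]
\end{keyprop}

\part{Sieves and transference}

\section{Proof of Theorem~\ref{thm:main} assuming the Key Propositions}

\subsection{Setting up the sieves}

We recall the linear sieve~\cite[Chapter 12.1]{cribro}. Let $z\le z'\le D'\le D$ and $s=\log D'/\log z'$. Let $\sigma^+(n;D',z')$, respectively $\sigma^-(n;D',z')$, be the sum of $\mu(d)$ over the divisors $d=p_1\cdots p_k$ of $n$ such that $z'>p_1>\dots>p_k\ge P$ and
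\begin{equation}\label{eq:rosser}
p_1\cdots p_{j-1}p_j^3<D'\qquad\text{for all odd, respectively even, }j\le k.
\end{equation}
The indicator of having no prime factor in $[P,z')$ lies between $\sigma^-$ and $\sigma^+$. After an application of Mertens' theorem, the linear sieve bounds read
\begin{equation}\label{eq:linear}
\begin{aligned}
\cV(\sigma^+)&\le\bigl(1+O(\eps)\bigr)\,2e^{\gamma}\frac{\log P}{\log D'}&&(1\le s\le3),\\
\cV(\sigma^-)&\ge\bigl(\log(s-1)-O(\eps)\bigr)\,2e^{\gamma}\frac{\log P}{\log D'}&&(2\le s\le4).
\end{aligned}
\end{equation}

The next lemma is Chen's argument with the exponents of~\cite[Chapter 10]{nath}, and with $y$ slightly below $N^{1/3}$ as in~\cite{ms}. The pre-sieve is inserted by the vector sieve inequality, as in~\cite{gt1}.

\begin{lemma}[Chen's sieve]\label{lem:chen}
We have $A(\Lambda_E)\asymp1$. There are main sieves $\omega_1,\omega_2,\omega_3$ for which the numbers $V_i=\cV(\omega_i)$ satisfy
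\[
0\le V_i\ll\eps^2,\qquad V_1-A(\Lambda_E)V_3\gg\eps^2,
\]
and for which
\begin{equation}\label{eq:chen}
\cC(n)\ge\Lambda_0(n)\,\theta^+\omega_1(n+2)-\Lambda_0(n)\,\Delta\omega_2(n+2)-\theta^+\omega_3(n)\,\Lambda_E(n+2)
\end{equation}
holds for all but $O(N/P)$ integers $n\in(N,2N]$ with $(n+2,W)=1$.
\end{lemma}

\begin{proof}
Take $\omega_2(n)=\sigma^+(n;z^2,z)$, $\omega_3(n)=\sigma^+(n;D,N^{1/4})$ and
\[
\omega_1(n)=\sigma^-(n;D,z)-\frac12\sum_{\substack{z\le p<y\\ p\mid n}}\sigma^+(n;D/p,z).
\]
These are main sieves, with $t=1$ or $t=p$. Indeed, the condition in Definition~\ref{def:sieves} at the index $j$ follows from~\eqref{eq:rosser} at $j$ or at $j-1$, except for $j=1$ in $\sigma^-$, where it follows from $z^2\le D$. Note that $\omega_1\le\omega_2$ and $\omega_2,\omega_3\ge0$.

To prove~\eqref{eq:chen}, we may assume that $n'=n+2$ is at most $2N$ and is not divisible by the square of a prime $p\ge z$. We claim that
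\begin{equation}\label{eq:chen1}
\rho\omega_1(n')\le\rho(n')1_{\mathbb{P}_2}(n')+\Lambda_E(n')/\log2N.
\end{equation}
If $n'$ has a prime factor below $z$, the left side is at most $0$. Otherwise it is at most $1-j/2$, where $j$ counts the prime factors below $y$. So suppose that $j\le1$ and $n'\notin\mathbb{P}_2$. Since $zy^3>2N$, we have $n'=p_1p_2p_3$ with $p_1<p_2<p_3$ and $p_2\ge y$. Then $(p_1,p_2)\in\cT$, and if $j=0$ then also $(p_2,p_1)\in\cT$. Each pair contributes at least $\frac12\log2N$ to $\Lambda_E(n')$, which proves~\eqref{eq:chen1}. By~\eqref{eq:sandwich}, at the point $n'$ we have
\[
\rho\omega_1=\theta^+\omega_1-(\theta^+-\rho)\omega_1\ge\theta^+\omega_1-\Delta\omega_2.
\]
Multiplying~\eqref{eq:chen1} by $\Lambda_0(n)$ and using $\Lambda_0(n)\le\theta^+\omega_3(n)\log2N$ in the last term gives~\eqref{eq:chen}.

By~\eqref{eq:linear} and Mertens' theorem, $V_2\ll\eps^2$, $V_3\le2e^{\gamma}\eps^2(2+O(\eps))$ and
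\[
\frac{V_1}{2e^{\gamma}\eps^2}\ge2\log3-\frac12\int_{1/8}^{1/3}\frac{dt}{t(1/2-t)}-O(\eps)=\log\frac32-O(\eps).
\]
Likewise $2A(\Lambda_E)=J+O(\eps)$, where
\[
J=\int_{1/8}^{1/3}\int_{1/3}^{(1-t)/2}\frac{du\,dt}{tu(1-t-u)}=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt.
\]
The tangent to the logarithm at $4/3$ gives $\log(2-3t)\le0.8-2.25t$. Hence
\[
J\le0.8\log\tfrac83-1.45\log\tfrac{21}{16}<0.4<\log\tfrac32,
\]
and so $V_1-A(\Lambda_E)V_3\gg\eps^2$. Finally, $\cV(\omega)$ is the expectation of $\omega(n)$ when each prime $p\in[P,N]$ divides $n$ independently with probability $1/(p-1)$. Thus $V_3\ge0$, and then $0\le V_1\le V_2$.
\end{proof}

\begin{lemma}[A rough minorant]\label{lem:minorant}
For each good class $a$ there is a number $K_a\asymp\eps^4G(a)\log N$ such that $\cC_a\gtrsim K_a(M_a-C\cR_a)$.
\end{lemma}

\begin{proof}
Restrict to $n\equiv a\pmod W$. We treat the three terms of~\eqref{eq:chen} with Key Propositions~\ref{kp1} and~\ref{kp2}. Applying Key Proposition~\ref{kp1} once with $\omega=\omega_1$ and once with $\omega=1$ gives
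\[
\Lambda_0(n)\,\theta^+\omega_1(n+2)\approx V_1\bigl((1-\eps)\Lambda_0^{\sharp}(n)+\eps\Lambda_0(n)\bigr)\theta^+(n+2).
\]
Since $\eps\log N\ge2K$, the bracket is at least $(1-C\eps)KG(a)\rho(n)$ for all squarefree $n$, whether prime or not. Only $O(N/P)$ rough $n\le 2N$ are not squarefree, so
\[
\Lambda_0(n)\,\theta^+\omega_1(n+2)\gtrsim(1-C\eps)V_1KG(a)M(n).
\]
For the second term we have
\[
\Lambda_0(n)\,\Delta\omega_2(n+2)\approx V_2\Lambda_0^{\flat}(n)\Delta(n+2)\le2V_2KG(a)\cR(n).
\]
For the third we take $c=-2$ and shift the variable, which affects $O(1)$ terms at the ends of the range. By~\eqref{eq:sandwich} and $G(a+2)\le G(a)$,
\begin{align*}
\theta^+\omega_3(n)\,\Lambda_E(n+2)&\approx V_3\theta^+(n)\Lambda_E^{\flat}(n+2)\\
&\le(1+C\eps)A(\Lambda_E)V_3KG(a)\bigl(M(n)+\cR(n)\bigr).
\end{align*}
By Lemma~\ref{lem:chen}, the total coefficient of $M$ is positive and $\asymp\eps^2KG(a)$, and that of $\cR$ is $O(\eps^2KG(a))$.
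\end{proof}

\begin{lemma}[Choice of classes]\label{lem:classes}
For every $m\equiv4\pmod6$ there are good classes $a_1,a_2$ with $a_1+a_2\equiv m\pmod W$ and $G(a_2)\ge1$.
\end{lemma}

\begin{proof}
We look for $a_1=a$ and $a_2=m-a$. The product $a(a+2)(m-a)(m-a+2)$ is coprime to $6$ if $a\equiv5\pmod 6$, and it has at most four roots modulo any prime $p\ge5$. So it is coprime to $W$ for some $a$. Outside the exceptional case this suffices.

In the exceptional case, $\tr$ is large and is squarefree apart from a factor $4$ or $8$. Hence some prime $\ell\ge17$ divides $W$ exactly once. Keep $a$ fixed modulo $W/\ell$ and vary it modulo $\ell$. Then $\tchi(a)$, $\tchi(a+2)$ and $\tchi(m-a)$ are Legendre symbols modulo $\ell$ multiplied by fixed signs. Discard the roots of the product, the $(\ell-1)/2$ values with $\tchi(m-a)=1$, and the values with $\tchi(a)=1$ and $\tchi(a+2)=-1$. Since $\sum_a\bigl(\frac{a(a+2)}{\ell}\bigr)=-1$, the last kind number at most
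\[
\frac14\sum_{a\bmod\ell}(1+\tchi(a))(1-\tchi(a+2))\le\frac{\ell+1}4.
\]
In all, at most $(3\ell+15)/4<\ell$ values are discarded. For any other value, $a_1$ is good and $\tchi(a_2)=-1$, so $a_2$ is good and $G(a_2)\ge1$.
\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the integers $m\in(5N/2,3N]$ in a fixed class modulo $W$, with $m\equiv4\pmod6$. Choose $a_1,a_2$ by Lemma~\ref{lem:classes}, and abbreviate the subscript $a_i$ to $i$. Lemma~\ref{lem:minorant} gives functions $U_i\approx0$, supported on $(N,2N]$, with
\[
\cC_i\ge K_i(M_i-C\cR_i)+U_i.
\]
We use this first for $i=1$, noting that $0\le\cC_2\le M_2\log2N$, and then for $i=2$, noting that $M_1\ge0$. The result is
\[
\cC_1*\cC_2\ge K_1\bigl(K_2\,M_1*M_2-CK_2\,M_1*\cR_2-C(\log2N)\,\cR_1*M_2\bigr)+U,
\]
where $U=U_1*\cC_2+K_1M_1*U_2$.

We have $K_2\asymp\eps^4\log N$, and $e^{-1/\eps}$ is much smaller than $\eps^4$. So by Key Proposition~\ref{kp3} the bracket is $\gg\eps^4Z\log N$ at $m$. Also $K_1\gg1/W$ by~\eqref{eq:G}. Therefore $m$ is a sum of two Chen primes unless $|U(m)|\ge N^{1-o(1)}W^{-2}$.

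By Parseval's identity, $\sum_m|U(m)|^2\ll N^{3+o(1)}Q^{-1/3}$. So our class contains at most $N^{1+o(1)}W^4Q^{-1/3}$ exceptions. Since $W\le6Q^{12\eps}$, all the classes together contain
\[
\ll N^{1+o(1)}W^5Q^{-1/3}\ll NQ^{-1/4}\le N^{1-\eps^4/48}
\]
exceptions. Summing over $N=(6/5)^j$ proves the theorem with $\delta=\eps^4/48$.
\end{proof}

\part{Distribution estimates with power savings}

\section{Major and minor arcs -- Proof of Key Proposition~\ref{kp1}}

Let $U(n)=f(n)\theta\omega(n+c)-\cV(\omega)g(n)\theta(n+c)$, and let $\alpha\in\mathbb{R}$. We must bound $\sum_nU(n)e(\alpha n)$. By Dirichlet's theorem, $\alpha$ is within $Q/(qN)$ of a reduced fraction with denominator $q\le N/Q$. We call $\alpha$ \emph{major} if $q\le Q$ and \emph{minor} otherwise. All moduli in our sieves are odd, and hence coprime to $c$.

\subsection{Major arc contribution}

For a function $h$, put
\[
\cE_h(d)=\max_{x}\max_{(b,d)=1}\Bigl|\sum_{\substack{n\le x\\ n\equiv b\,(d)}}h(n)-\frac1{\varphi(d)}\sum_{\substack{\cond\chi\mid d\\ \cond\chi\le R}}\overline{\chi}(b)\sum_{n\le x}h(n)\chi(n)\Bigr|.
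\]

\begin{lemma}\label{lem:bv}
For $h\in\{f,g\}$ we have $\sum_{d\le N^{1/2}/R}\cE_h(d)\ll N^{1+o(1)}/R$.
\end{lemma}

\begin{proof}
For $k\ge1$ and $1\le Y\le N^{1/2}$, consider
\[
S=\sum_{\cond\chi\le 2Y}\max_x\Bigl|\sum_{n\le x,\ (n,k)=1}h(n)\chi(n)\Bigr|.
\]
We quote two consequences of the large sieve from~\cite[Chapter 28]{dav}. For $h=\Lambda_0$ one has $S\ll N^{o(1)}(N+N^{5/6}Y+N^{1/2}Y^2)$ when $k\le N$. For a bilinear function with $a\sim A$, $b\sim B$ and $AB\asymp N$, one has $S\ll N^{1/2+o(1)}(A+Y^2)^{1/2}(B+Y^2)^{1/2}$; the condition $(n,k)=1$ goes into the coefficients. As $\Lambda_E$ and $g$ are of type II beyond $P/2$, in every case
\[
S/Y\ll N^{o(1)}\bigl(N/Y+NP^{-1/2}+N^{1/2}Y\bigr)\ll N^{1+o(1)}/R\qquad(R\le Y\le N^{1/2}/R).
\]

Now expand the congruence in $\cE_h(d)$ into all characters modulo $d$. Each is $\chi(n)1_{(n,k)=1}$, with $\chi$ primitive and $d=k\cond\chi$. Since $\varphi(d)\ge dN^{-o(1)}$, the last bound, summed over dyadic $Y$ and over $k$ with weight $1/k$, disposes of the conductors above $R$. For each of the at most $R^2$ other characters, dropping the condition $(n,k)=1$ costs $N^{1+o(1)}/P$, because the integers in the support of $h$ have no prime factor below $P/2$. The total cost is $N^{1+o(1)}R^2/P$, which is acceptable.
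\end{proof}

Let $\alpha$ be major. Splitting into classes modulo $q$ and summing by parts loses a factor $O(Q^2)$. As $R=Q^3$, it suffices to show that
\[
\sum_{n\le x,\ n\equiv b\,(q)}U(n)\ll N^{1+o(1)}/R.
\]
We may assume $(b,q)=1$, since otherwise every term vanishes.

Expand $\theta$ and $\omega$, with moduli $d_1$ and $d_2$, and expand $\cV(\omega)$ as a sum over $d_2$. The conditions $n\equiv b\pmod q$ and $d_1\mid n+c$ are either incompatible or define a reduced class modulo $k=[q,d_1]$. Since $d_2$ is rough, it is coprime to $k$, and a conductor at most $R$ divides $kd_2$ only if it divides $k$. Thus the same characters occur in $\cE_f(kd_2)$ and $\cE_g(k)$. By~\eqref{eq:match}, the pair $(d_1,d_2)$ contributes
\[
\ll\cE_f(kd_2)+\frac{\cE_g(k)}{\varphi(d_2)}+\frac{N^{1+o(1)}}{R\,\varphi(kd_2)}.
\]
Each value of $k$ arises from $N^{o(1)}$ values of $d_1$, and $kd_2\le QN^{\eps}D\le N^{1/2}/R$. Lemma~\ref{lem:bv} now gives the required bound.

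\subsection{Minor arc contribution}

Let $\alpha$ be minor, and write $\|\cdot\|$ for the distance to the nearest integer. Vinogradov's estimate~\cite[Chapter 25]{dav} bounds $\sum_{k\le H}\min(N/k,\|\alpha k\|^{-1})$ by $O((N/q+H+q)\log2qH)$. Since $Q<q\le N/Q$, this gives
\begin{equation}\label{eq:vino}
\sum_{1\le k\ll N/Q}\min\bigl(N/k,\|\alpha k\|^{-1}\bigr)\ll N^{1+o(1)}/Q.
\end{equation}

\begin{lemma}[Type II estimate]\label{lem:typeII}
Let $h$ be bilinear, with $a\sim A$, $b\sim B$ and $AB\asymp N$. Let $\mathcal{D}$ be a set of odd integers, each of which has a factorisation $d=rs$ with
\begin{equation}\label{eq:factor}
r\le B/Q,\qquad rs^2\le A/Q.
\end{equation}
Then
\[
\sum_{d\in\mathcal{D}}\Bigl|\sum_{n\equiv-c\,(d)}h(n)e(\alpha n)\Bigr|\ll N^{1+o(1)}Q^{-1/6}.
\]
\end{lemma}

\begin{proof}
Fix one factorisation of each $d$, and let $\Sigma_r$ be the part of the sum with a given $r$. Replace the absolute values by unimodular coefficients and apply Cauchy--Schwarz in $a$. This gives
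\[
\Sigma_r^2\ll N^{o(1)}A\sum_{s_1,s_2}\sum_{b_1,b_2\sim B}\Bigl|\sum_a e\bigl(\alpha a(b_1-b_2)\bigr)\Bigr|,
\]
where $rs_i^2\le A/Q$, and $a$ runs over a subinterval of $[A,2A)$ subject to $ab_i\equiv-c\pmod{rs_i}$ for $i=1,2$. If these congruences are soluble, then $b_1-b_2=jr(s_1,s_2)$ for an integer $j$, and they define one class modulo $r[s_1,s_2]\le A/Q$.

The terms with $j=0$ contribute $\ll N^{o(1)}A^2B/r\ll N^{2+o(1)}/(r^2Q)$, since $\sum1/[s_1,s_2]\ll\log^3N$. For $j\ne0$, put $k=|j|s_1s_2$. Then
\[
r^2k=|b_1-b_2|\,r[s_1,s_2]\le Br[s_1,s_2]\ll N/Q,
\]
so the geometric sum over $a$ is $\ll\min(N/(r^2k),\|\alpha r^2k\|^{-1})$. Each $k$ arises from at most $BN^{o(1)}$ tuples $(s_1,s_2,b_1,b_2)$. Restrict to $r\sim X$, apply Cauchy--Schwarz in $r$, and split $k$ dyadically. For some $H$ with $X^2H\ll N/Q$ we obtain
\[
\Bigl(\sum_{r\sim X}\Sigma_r\Bigr)^2\ll N^{o(1)}\Bigl(\frac{N^2}{Q}+NXS\Bigr),\qquad S=\sum_{r\sim X}\sum_{k\sim H}\min\bigl(Y,\|\alpha r^2k\|^{-1}\bigr),
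\]
where $Y=N/(X^2H)$. It remains to show that $XS\ll N^{1+o(1)}Q^{-1/3}$.

If $X\le Q^{2/3}$, this follows from~\eqref{eq:vino} and the divisor bound, on treating $r^2k$ as one variable. Otherwise apply Cauchy--Schwarz in $k$. One of $\|\alpha r_1^2k\|$ and $\|\alpha r_2^2k\|$ is at least $\frac12\|\alpha(r_1^2-r_2^2)k\|$, so
\[
S^2\ll HY\sum_{k\sim H}\sum_{r_1,r_2\sim X}\min\bigl(Y,\|\alpha(r_1-r_2)(r_1+r_2)k\|^{-1}\bigr).
\]
For $r_1\ne r_2$ we treat $|r_1-r_2|(r_1+r_2)k\ll X^2H$ as one variable and use~\eqref{eq:vino} again. Adding the diagonal terms gives
\[
S^2\ll HY\bigl(N^{1+o(1)}/Q+HXY\bigr)\ll N^{2+o(1)}X^{-2}\bigl(Q^{-1}+X^{-1}\bigr),
\]
which suffices as $X>Q^{2/3}$.
\end{proof}

We bound the two terms of $U$ separately. Each bilinear function is split dyadically, and its variables are named so that $B\le A$.

For $g(n)\theta(n+c)$ we have $B\gg P$ and $d\le N^{\eps}$. Then~\eqref{eq:factor} holds with $(r,s)=(d,1)$ if $B\ge N^{2\eps}$, and with $(r,s)=(1,d)$ otherwise. So Lemma~\ref{lem:typeII} applies.

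Next consider $h(n)\theta\omega(n+c)$, where $h$ is bilinear beyond $N^{1/3}/2$. The moduli are $d_1d_2$, with $d_1\le N^{\eps}$ and $d_2=tp_1\cdots p_k$ as in Definition~\ref{def:sieves}. We factor $d_2=r's$ with
\[
r'\le BN^{-2\eps},\qquad s\le(A/B)^{1/2},
\]
by Iwaniec's greedy argument (compare~\cite[Lemma 12.16]{cribro}). The pair $(t,1)$ obeys these bounds, as $t\le y$. Attach $p_1,p_2,\dots$ in turn to whichever factor has room. If neither had room for $p_j$, then $tp_1\cdots p_{j-1}p_j^2>(AB)^{1/2}N^{-2\eps}>D$, which is false. Now~\eqref{eq:factor} holds with $r=d_1r'$, and Lemma~\ref{lem:typeII} applies. This covers $f=\Lambda_E$.

For $f=\Lambda_0$, we pass to the von Mangoldt function at a cost of $N^{1/2+o(1)}$. Vaughan's identity~\cite[Chapter 24]{dav}, with both parameters equal to $N^{1/3}$, writes it on $(N,2N]$ as a sum of $O(1)$ functions of two kinds. Those of the first kind are bilinear beyond $N^{1/3}$, and have just been treated. The others are $\sum_{ab=n,\,a\le N^{1/3}}u_a(\log b)^j$, with $|u_a|\le N^{o(1)}$ and $j\in\{0,1\}$. For these, the condition $d\mid ab+c$ is insoluble or defines one class of $b$ modulo $d$. By partial summation and~\eqref{eq:vino}, they contribute
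\[
\ll N^{o(1)}\sum_{a\le N^{1/3}}\sum_{d\le N^{1/2}}\min\Bigl(\frac N{ad},\|\alpha ad\|^{-1}\Bigr)\ll N^{1+o(1)}/Q.
\]
This proves Key Proposition~\ref{kp1}. \qed

\part{Rough numbers in place of primes}

\section{Reweighting -- Proof of Key Proposition~\ref{kp2}}

\subsection{Initial reduction}

For $j\in\{1,2\}$, define $\nu_j$ by~\eqref{eq:conv} with
\[
\kappa_k=\frac{\rho(k)}{L_j}1_{1<k\le jN/P},\qquad L_j=\sum_{1<k\le jN/P}\frac{\rho(k)}k.
\]
Then $A(\nu_j)=1$, and $\nu_j$ is bilinear beyond $P/2$. For $N<n\le 2N$ the definition gives
\begin{equation}\label{eq:nu}
\begin{aligned}
L_1\nu_1(n)&\le\rho(n)\log n,\\
L_2\nu_2(n)&\ge\rho(n)\log n\qquad\text{if $n$ is squarefree and composite.}
\end{aligned}
\end{equation}

Let $h\in\{\Lambda_0,\Lambda_E,\nu_1,\nu_2\}$. Apply~\eqref{eq:explicit} to the prime variable in~\eqref{eq:conv}. For $\cond\chi\le T$ and $N\le x\le2N$ we get
\begin{equation}\label{eq:hchi}
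\sum_{n\le x}h(n)\chi(n)=\int_N^x\Bigl(A(h)1_{\chi=1}-\sum_{\xi\in\mathcal{Z}(\chi)}c_h(\chi,\xi)\Bigl(\frac tN\Bigr)^{\xi-1}\Bigr)dt+O\bigl(N^{1+o(1)}/T\bigr),
\end{equation}
where
\begin{equation}\label{eq:coeff}
c_h(\chi,\xi)=\sum_k\frac{\kappa_k}{k}\chi(k)\Bigl(\frac Nk\Bigr)^{\xi-1},\qquad|c_h(\chi,\xi)|\le A(h)(P/2)^{\Re\xi-1}.
\end{equation}
By~\eqref{eq:zerosum}, the coefficients with $\xi\ne\tb$ have absolute sum $O(\eps\eta)$. The remaining coefficient is described by the next lemma, which is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:aux}
We have $L_1\asymp\eps^{-2}$ and $L_2=L_1+O(1)$. In the exceptional case,
\[
c_{\nu_j}(\tchi,\tb)\ll\eps,\qquad c_f(\tchi,\tb)=A(f)N^{\tb-1}+O(\eps\eta)\quad\text{for }f\in\{\Lambda_0,\Lambda_E\}.
\]
\end{lemma}

\subsection{An algebra of characters}

Consider symbols $[\chi,s]$, where $\Re s\le0$ and $\chi$ is a primitive character whose conductor has no prime factor above $T$. Multiply them by the rule $[\chi,s][\chi',s']=[\chi\chi',s+s']$, where $\chi\chi'$ means the primitive character inducing the product. The countable sums
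\[
F=\sum F_{\chi,s}[\chi,s]\qquad\text{with}\qquad\|F\|=\sum|F_{\chi,s}|<\infty
\]
form a commutative Banach algebra with unit $1=[1,0]$. If $n>N$ has no prime factor below $P/2$, then evaluation,
\[
F\mapsto F(n)=\sum F_{\chi,s}\,\chi(n)(n/N)^s,
\]
is a homomorphism, and $|F(n)|\le\|F\|$.

Call $[\chi,s]$ \emph{low} if $\cond\chi\le R$ and $|\Im s|\le R$. Let $\Pi$ be the projection that deletes all other symbols, so that $\|\Pi F\|\le\|F\|$. Put
\begin{align*}
F_h&=A(h)-\sum_{\cond\chi\le T}\ \sum_{\xi\in\mathcal{Z}(\chi)}c_h(\chi,\xi)\,[\overline{\chi},\xi-1],\\
I_\chi(F;x)&=\sum_sF_{\overline{\chi},s}\int_N^x(t/N)^s\,dt.
\end{align*}
If $w=\Pi w$ and $\|w\|\ll1$, then for $\cond\chi\le R$ and $N\le x\le2N$ we have
\begin{equation}\label{eq:twist}
\sum_{n\le x}h(n)w(n)\chi(n)=I_\chi(F_hw;x)+O\bigl(N^{1+o(1)}R/T\bigr).
\end{equation}
By linearity it is enough to check this for a low symbol $w=[\psi,s]$. In that case it follows by partial summation from~\eqref{eq:hchi} for the character $\chi\psi$, whose conductor is at most $R^2\le T$. Here we use that $(t/N)^s$ has modulus at most $1$ and total variation at most $1+R$ on $[N,2N]$, however negative $\Re s$ is.

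\subsection{The weight}

Let $f\in\{\Lambda_0,\Lambda_E\}$ and $\nu\in\{\nu_1,\nu_2\}$. Put
\[
\Gamma=1-N^{\tb-1}[\tchi,\tb-1],\qquad S=-c_\nu(\tchi,\tb)[\tchi,\tb-1],
\]
so that $\Gamma=1$ and $S=0$ outside the exceptional case. By~\eqref{eq:zerosum}, \eqref{eq:coeff} and Lemma~\ref{lem:aux},
\[
F_f=A(f)\Gamma+E_f,\qquad F_\nu=1+S+E_\nu,\qquad\|S\|\ll\eps,\qquad\|E_f\|+\|E_\nu\|\ll\eps\eta.
\]
Let $w_0=A(f)\Gamma\sum_{i\ge0}(-S)^i$. Then $(1+S)w_0=A(f)\Gamma$ and $\|w_0\|\ll1$. Also $\Pi w_0=w_0$, since $w_0$ involves only real $s$ and the characters $1$ and $\tchi$. The map
\[
v\mapsto\Pi\bigl(E_f-E_\nu w_0-(S+E_\nu)v\bigr)
\]
is a contraction with ratio $O(\eps)$. It therefore has a fixed point $v=\Pi v$, and $\|v\|\ll\eps\eta$. Put $w=w_0+v$. Then
\[
F_\nu w-F_f=v-\bigl(E_f-E_\nu w_0-(S+E_\nu)v\bigr),
\]
and hence
\begin{equation}\label{eq:solved}
\Pi(F_\nu w-F_f)=0,\qquad\|F_\nu w-F_f\|\ll1.
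\end{equation}

We show that $g(n)=\nu(n)\Re w(n)$ is a model for $f$.

\emph{Size.} On the support of $\nu$ we have $\Gamma(n)=1-\tchi(n)n^{\tb-1}=G(n)+O(\eps\eta)$, because $1-\tb=\eta/\log T$. Since $G\ge\eta/2$ and $A(f)\asymp1$,
\begin{equation}\label{eq:wsize}
w(n)=\frac{A(f)\Gamma(n)}{1+S(n)}+v(n)=(1+O(\eps))A(f)G(n).
\end{equation}
In particular $g\ge0$.

\emph{Character sums.} If $\cond\chi\le R$, then by~\eqref{eq:solved} only symbols with $|\Im s|>R$ contribute to $I_\chi(F_\nu w-F_f;x)$. For these, $|\int_N^x(t/N)^s\,dt|\le3N/|s+1|\le3N/R$. So~\eqref{eq:twist} gives
\[
\sum_{\cond\chi\le R}\max_x\Bigl|\sum_{n\le x}(\nu w-f)(n)\chi(n)\Bigr|\ll\frac NR\|F_\nu w-F_f\|+\frac{N^{1+o(1)}R^3}{T}\ll\frac{N^{1+o(1)}}R.
\]
As $f$ is real, the same holds with $\overline{w(n)}$ in place of $w(n)$. This proves~\eqref{eq:match}.

\emph{Type II structure.} Let $s=\sigma+it$. The factor $\psi(n)n^{it}$ is completely multiplicative, so it can be absorbed into the bilinear coefficients of $\nu$. On $(N,2N]$ the factor $(n/N)^\sigma$ is nonincreasing with values in $[0,1]$, so it is a nonnegative combination of cutoffs $1_{n\le x}$ with total weight at most $1$. Since $\|w\|\ll1$, the function $g$ is of type II beyond $P/2$.

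Finally, let $f^{\flat}$ and $f^{\sharp}$ be the models obtained from $\nu_1$ and $\nu_2$, and let $K=(\log N)/L_1$. The inequalities of Key Proposition~\ref{kp2} follow from~\eqref{eq:nu}, \eqref{eq:wsize} and Lemma~\ref{lem:aux}. \qed

\section{Counting rough twins -- Proof of Key Proposition~\ref{kp3}}

Let $\Phi(n)=n(n+2)(m-n)(m-n+2)$, and let $r_p\le4$ be its number of roots modulo $p$. Put
\[
Z=\frac NW\prod_{p\mid\cP}\Bigl(1-\frac{r_p}p\Bigr)\gg\frac N{W\log^4N}.
\]
For $n\equiv a_1\pmod W$, the value $\Phi(n)$ is coprime to $W$. So~\eqref{eq:fl} with $\mathfrak{g}(p)=r_p/p$ gives
\[
M_{a_1}*M_{a_2}(m)\ge\sum_{\substack{N<n<m-N\\ n\equiv a_1\,(W)}}\theta^-(\Phi(n))=\frac{m-2N}{W}\sum_d\lambda_d^-\mathfrak{g}(d)+O(N^{2\eps})\gg Z.
\]

For the upper bound, by symmetry it is enough to treat $\cR_{a_1}*M_{a_2}(m)$. This consists of two sums. In each, one linear factor $L(n)$ of $\Phi(n)$ carries the weight $\Delta$ and the other three are rough. Put
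\[
e_1(n)=(L(n),\cP),\qquad e_2(n)=(\Phi(n),\cP)/e_1(n).
\]
If the other three factors are rough, then $e_2(n)=1$. As $\Delta,\theta^+\ge0$, our sum is at most
\begin{equation}\label{eq:twosieves}
\sum_{\substack{N<n\le2N\\ n\equiv a_1\,(W)}}\Delta(e_1(n))\,\theta^+(e_2(n)).
\end{equation}
Expanding both sieves gives at most $N^{2\eps}$ terms, each with a period that divides $\cP$ and is at most $N^{2\eps}$. Hence~\eqref{eq:twosieves} equals $N/W$ times the mean of its summand modulo $\cP$, up to an error $O(N^{4\eps})$.

Let $\mathfrak{h}$ be multiplicative with $\mathfrak{h}(p)=20/p$. The proportion of $n$ modulo $\cP$ that give prescribed coprime values $e_1,e_2$ is
\[
\prod_{p\mid\cP}\Bigl(1-\frac{r_p}p\Bigr)\prod_{p\mid e_1}\frac1{p-r_p}\prod_{p\mid e_2}\frac{r_p-1}{p-r_p}\le\mathfrak{h}(e_1)\mathfrak{h}(e_2)\prod_{p\mid\cP}\Bigl(1-\frac{r_p}p\Bigr).
\]
By positivity we may drop the coprimality condition. So~\eqref{eq:twosieves} is at most
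\[
Z\sum_{e_1\mid\cP}\Delta(e_1)\mathfrak{h}(e_1)\sum_{e_2\mid\cP}\theta^+(e_2)\mathfrak{h}(e_2)+O(N^{4\eps}).
\]
Now~\eqref{eq:fl}, with $\mathfrak{g}(p)=\mathfrak{h}(p)/(1+\mathfrak{h}(p))=20/(p+20)$, gives
\[
\sum_{e\mid\cP}\theta^{\pm}(e)\mathfrak{h}(e)=\prod_{p\mid\cP}(1+\mathfrak{h}(p))\sum_d\lambda_d^{\pm}\mathfrak{g}(d)=1+O(e^{-1/\eps}).
\]
Thus the sum over $e_1$ is $O(e^{-1/\eps})$ and the sum over $e_2$ is $O(1)$. \qed

\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
\emph{Rough numbers.} For $(b,W)=1$ and $x\ge N^{2\eps}$, the sieves $\theta^{\pm}$ and~\eqref{eq:fl} give
\[
\sum_{k\le x,\ k\equiv b\,(W)}\rho(k)=(1+O(\eps))\frac xW\prod_{p\mid\cP}\Bigl(1-\frac1p\Bigr).
\]
Summing over $b$, we get $\sum_{k\le x}\rho(k)\asymp x/\log P$ and $\sum_{k\le x}\rho(k)\tchi(k)\ll\eps x/\log P$. For smaller $k$ we use
\[
\sum_{k\le N^{2\eps}}\frac{\rho(k)}k\le\prod_{P\le p\le N^{2\eps}}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac1\eps.
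\]
Partial summation now gives $L_1\asymp\log N/\log P=\eps^{-2}$, and $L_2-L_1\ll1$ is trivial. The function $k^{-1}(N/k)^{\tb-1}$ is decreasing and at most $1/k$ for $k\le N$. So partial summation also gives
\[
L_j\,c_{\nu_j}(\tchi,\tb)\ll\frac1\eps+\eps\frac{\log N}{\log P}\ll\frac1\eps,
\]
that is, $c_{\nu_j}(\tchi,\tb)\ll\eps$.

\emph{Primes and products of three primes.} For $f=\Lambda_0$ the claim is an identity. For $f=\Lambda_E$, put $\ell(p)=-\tchi(p)p^{1-\tb}$ and $H=N^{(1-\tb)/2}$. Then
\begin{equation}\label{eq:Ediff}
A(f)N^{\tb-1}-c_f(\tchi,\tb)=\frac1{H^2}\sum_{(p_1,p_2)\in\cT}\frac{\log2N}{2\log(N/p_1p_2)}\cdot\frac{1-\ell(p_1)\ell(p_2)}{p_1p_2}.
\end{equation}
Let $I\subseteq[z,N^{1/2}]$ be an interval. Apply~\eqref{eq:explicit} for $\chi=1$ and $\chi=\tchi$ on dyadic pieces of $I$, and sum by parts. By~\eqref{eq:zerosum}, and since $N^{o(1)}/T\le\eps\eta$ by~\eqref{eq:G}, we obtain
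\[
\sum_{p\in I}\frac1p=\int_I\frac{dt}{t\log t}+O(\eps\eta),\qquad
\sum_{p\in I}\frac{\ell(p)}p=\int_I\frac{dt}{t\log t}+O(\eps\eta H).
\]
In the second formula the main term comes from the zero $\tb$. Hence $\sum_{p\in I}(1-\ell(p))/p\ll\eps\eta H$.

In~\eqref{eq:Ediff}, write
\[
1-\ell(p_1)\ell(p_2)=(1-\ell(p_1))+\ell(p_1)(1-\ell(p_2)).
\]
When one prime is fixed, the other runs over an interval, on which the logarithmic weight is monotone and bounded. Sum the first part over $p_1$ and the second over $p_2$, by parts. Since $|\ell(p_1)|\le H$ and $\sum_{z\le p\le N^{1/2}}1/p\ll1$, the sum in~\eqref{eq:Ediff} is $O(\eps\eta H^2)$, as required.
\end{proof}

\end{document}
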